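\documentclass{article}
\usepackage[paper=a4paper,left=26mm,right=26mm,top=28mm,bottom=28mm]{geometry}
\usepackage{mathtools}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\calA}{\mathcal{A}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\Hsym}{H_{\mathrm{sym}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\,\mathrm{d}}
\let\phi\varphi
\DeclareMathOperator{\curl}{curl}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{prop}[Thm]{Proposition}

\title{A short proof of the scaling law for epitaxially strained\\ elastic films with dislocations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The scaling law of Abel, Ginster and Zwicknagl for the infimal energy of a strained film with misfit dislocations is given an elementary, self-contained proof. The lower bound is reduced to a single square on the substrate, where the constraint on the strain is tested with two explicit Airy stress functions. One of them contains a squared logarithm and yields the self-energy of the dislocations without any assumption on their mutual distances. Neither a Korn inequality nor a ball construction is needed. The upper bound follows from a periodic array of wedges.
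\end{abstract}

\section{Introduction}
A crystalline film on a substrate with a different lattice spacing can lower its elastic energy in two ways. It can gather into islands, at the cost of surface energy, or it can nucleate dislocations. Fonseca, Fusco, Leoni and Morini \cite{FFLM} proposed a variational model that contains both mechanisms, and Abel, Ginster and Zwicknagl \cite{AGZ} determined how its infimal energy scales in all parameters. We give a much shorter proof of their theorem. The statement comes first; the model and earlier work are discussed in Section \ref{sec:model}.

\subsection{Main result}
The parameters are the surface tension $\gamma$, the volume $d$, the misfit $e_0$, the length $b$ of the Burgers vector and the core radius $r_0$, all positive. Fix an energy density $W$ on $\R^{2\times2}$ with
\begin{equation}\label{eq:W}
 c_1|\Hsym|^2\le W(H)\le \frac1{c_1}|\Hsym|^2,\qquad \Hsym=\tfrac12(H+H^T),
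\end{equation}
for some $c_1\in(0,1]$. Fix also $J_1\in C_c^\infty(B_1(0);[0,\infty))$ with integral one, and put $J_{r}(z)=r^{-2}J_1(z/r)$. Points of the plane are written $z=(x,y)$. The admissible class $\calA=\calA(d,e_0,b,r_0)$ consists of the triples $(h,H,\sigma)$ with the following properties.
\begin{itemize}
\item The profile $h:[0,1]\to[0,\infty)$ is Lipschitz, $h(0)=h(1)=0$ and $\int_0^1h\dd x=d$. The film is $\Omega_h=\{0<x<1,\ 0<y<h(x)\}$.
\item The dislocation measure is $\sigma=(b,0)\sum_{i=1}^k\delta_{p_i}$, where $k\in\N_0$ and $B_{r_0}(p_i)\subseteq\Omega_h$ for all $i$.
\item The strain $H\in L^2(\Omega_h;\R^{2\times2})$ satisfies $\curl H=\sigma*J_{r_0}$ in $\Omega_h$, and $(H_{11},H_{21})=(e_0,0)$ on $\{y=0\}$.
\end{itemize}
The energy of such a triple is
\begin{equation}\label{eq:F}
 \calF(h,H,\sigma)=\gamma\int_0^1\sqrt{1+|h'|^2}\dd x+\int_{\Omega_h}W(H)\dd z+kb^2 .
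\end{equation}

\begin{Thm}[Scaling Law]\label{thm:main}
There is $c_s>0$, depending only on $c_1$ and $J_1$, such that for all $\gamma,e_0,b,d,r_0>0$ with $b/e_0\ge4r_0$,
\[
 \frac1{c_s}\,s\le\inf_{\calA}\calF\le c_s\,s,
\]
where
\[
 s=\gamma(1+d)+\min\left\{(\gamma e_0d)^{2/3},\ \left[\gamma e_0bd\left(1+\log\frac{b}{e_0r_0}\right)\right]^{1/2}\right\}.
\]
\end{Thm}
\begin{proof}
Combine Corollary \ref{cor:ub} and Proposition \ref{prop:lb}.
\end{proof}

This contains \cite[Theorem 1.1]{AGZ}, which is the same estimate for $r_0\le1$ and $b/e_0\ge64^4r_0$.

\subsection{The model}\label{sec:model}
Without dislocations, the scaling law for \eqref{eq:F} is due to Goldman and Zwicknagl \cite{GZ}. Bella, Goldman and Zwicknagl \cite{BGZ} treated unbounded substrates, and obtained lower bounds from a chain of maximal squares inscribed in the film. The proof in \cite{AGZ} adapts this chain to the number of dislocations. On each square it uses the Korn inequality for incompatible fields of Garroni, Leoni and Ponsiglione \cite{GLP}. The logarithm is extracted by a variant of the ball construction of Jerrard \cite{Jerrard} and Sandier \cite{Sandier}; see \cite{DGP,Ginster} for earlier applications of that technique to edge dislocations. Logarithmic lower bounds in other models of interfaces were proved by Lauteri and Luckhaus \cite{LL} and by Corica and Spadaro \cite{CS}. None of these results is used below.\medskip

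\noindent{\bf Surface energy.} We write $S=\int_0^1\sqrt{1+|h'|^2}\dd x$. Since $h$ vanishes at both endpoints and $\max h\ge d$,
\begin{equation}\label{eq:surface}
 S\ge\max\{1,2d\}\ge\tfrac12(1+d).
\end{equation}

\noindent{\bf Elastic energy.} The curl acts on each row by $\curl v=\partial_xv_2-\partial_yv_1$, that is, $\langle\curl v,\zeta\rangle=\int (v_1\partial_y\zeta-v_2\partial_x\zeta)\dd z$ for test functions $\zeta$. The boundary condition concerns the tangential trace, which is defined by Green's formula \cite[Chapter I, Section 2]{GR}. We need it only in the following form. Let $Q=(x_0,x_0+\ell)\times(0,\ell)$, let $v$ and $\curl v$ be square integrable on $Q$, and let $v_1$ have the constant trace $g$ on the bottom side. Then
\begin{equation}\label{eq:green}
 \int_Q(v_1\partial_y\zeta-v_2\partial_x\zeta)\dd z=\int_Q\zeta\curl v\dd z-g\int_{x_0}^{x_0+\ell}\zeta(x,0)\dd x
\end{equation}
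for every Lipschitz function $\zeta$ that vanishes near the other three sides.\medskip

\noindent{\bf Dislocations and nucleation energy.} The density $\mu=\sum_{i=1}^kJ_{r_0}(\cdot-p_i)$ is nonnegative, the rows of $H$ have curls $b\mu$ and $0$, and the nucleation energy equals $b^2\int_{\Omega_h}\mu\dd z$. The points $p_i$ may be arbitrarily close to each other, or coincide.

\subsection{Heuristics of the proof}
Throughout the paper we use the abbreviations
\[
 \lambda=\frac b{e_0},\qquad \Lambda=1+\log\frac\lambda{r_0},\qquad f(L)=\min\{e_0^2L^2,\ e_0b\Lambda L\}=e_0^2L\min\{L,\lambda\Lambda\}.
\]
As explained in \cite{AGZ}, one expects the misfit along a base of length $L$ to cost $f(L)$. It is relaxed either elastically, or by dislocations with spacing $\lambda$ and energy $b^2\Lambda$ each. This competes with a surface energy $\gamma d/L$. Put
\[
 m_1=(\gamma e_0d)^{2/3},\qquad m_2=(\gamma e_0bd\Lambda)^{1/2},\qquad m=\min\{m_1,m_2\},\qquad L_*=\frac{\gamma d}m .
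\]
Then $s=\gamma(1+d)+m$, the function $f$ is increasing, and the two costs balance at $L_*$:
\begin{equation}\label{eq:balance}
 f(L_*)=\min\left\{\frac{m_1^3}{m^2},\frac{m_2^2}m\right\}=m=\frac{\gamma d}{L_*}.
\end{equation}

For the lower bound we observe that every film contains a square of side $d/(2S)$ that stands on the substrate. One such square suffices, so the chain of squares is not needed. Subdividing along the substrate reduces the problem to squares of side at most $\lambda\Lambda$. On these we follow the alternative of \cite{AGZ}: few dislocations cannot relax the misfit, more than about $\Lambda^2$ are paid for by the nucleation energy, and in between each one should contribute $b^2\Lambda$.

The last claim is the main difficulty, because the energy controls only $\Hsym$. We pair $H$ with the symmetric, divergence-free stress of an Airy function $\Phi$. This removes the skew part of $H$ and bounds $\int\mu\,\partial_y\Phi$ in terms of the energy. Airy functions are a classical tool; see \cite{CDM} for a variational treatment with dislocations. Up to a factor, the Airy function of one edge dislocation is $y\log(1/|z|)$ \cite{HL}. We use instead, in units of $\lambda$ and up to a regularization in the core,
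\[
 y\,\log_+^2\frac1{|z|},\qquad\text{where }\log_+=\max\{\log,0\}.
\]
The $y$-derivative of this function is of order $\Lambda^2$ in the core, and it is nowhere below $-1$. Hence even a small multiple of $\Lambda^2$ other dislocations, wherever they lie, cannot cancel the contribution of the core. This is exactly the number that has to be handled. The test functions of all dislocations can then simply be added. The result is a sum over pairs, reminiscent of the interaction energy of dislocations of one sign \cite{MRS}.

In what follows, $c$ and $C$ denote positive constants that depend at most on $c_1$ and $J_1$ and may change from line to line. We always assume $\lambda\ge4r_0$.

\section{Upper Bound}
The dislocation-free competitor below is that of \cite{GZ,BGZ}. The position of the dislocations and the idea of mollifying a singular periodic field are taken from \cite{AGZ}. We choose a field whose curl and energy can be read off directly.

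\begin{prop}\label{prop:ub}
For every $0<L\le\min\{1,\sqrt d\}$ there is $(h,H,\sigma)\in\calA$ with
\[
 \calF(h,H,\sigma)\le C\left(\gamma+\frac{\gamma d}L+f(L)\right).
\]
\end{prop}
\begin{proof}
{\it Step 1: The profile.} The triangle $h_L(x)=4dL^{-2}\max\{0,\min\{x,L-x\}\}$ is an admissible profile. Its sides have slope at least $4$ in absolute value, and its surface energy is at most $\gamma(1+4d/L)$.\medskip

{\it Step 2: The case $L\le\lambda\Lambda$.} Take $h=h_L$, $\sigma=0$ and $H=\nabla(u,0)$ with $u=e_0x\max\{1-y/L,0\}$. This triple is admissible, and $\int_{\Omega_h}|H|^2\dd z\le2e_0^2L^2=2f(L)$.\medskip

{\it Step 3: The construction for $L>\lambda\Lambda$.} Let $k=\lfloor L/\lambda\rfloor\ge1$ and $h=h_{k\lambda}$. Since $L/2\le k\lambda\le L$, the surface energy is at most $\gamma(1+8d/L)$. Set
\[
 p_j=\big((j-\tfrac12)\lambda,\,r_0\big)\quad(j\in\Z),\qquad \sigma=(b,0)\sum_{j=1}^k\delta_{p_j}.
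\]
For $1\le j\le k$ we have $B_{r_0}(p_j)\subseteq(r_0,k\lambda-r_0)\times(0,2r_0)\subseteq\Omega_h$. For all other $j$ the ball does not meet $\Omega_h$. Consider the integrable field
\[
 w(x,y)=\frac{(-y,x)}{y^2}\,\one_{\{2|x|<y<\lambda\}},
\]
which is supported in a wedge. For $\zeta\in C_c^\infty(\R^2)$, the substitution $x=\theta y$ gives
\[
 \langle\curl w,\zeta\rangle=-\int_{-1/2}^{1/2}\int_0^\lambda\frac{\mathrm d}{\mathrm dy}\big[\zeta(\theta y,y)\big]\dd y\dd\theta=\zeta(0)-\frac1\lambda\int_{-\lambda/2}^{\lambda/2}\zeta(x,\lambda)\dd x .
\]
Now define
\[
 v=(e_0,0)\,\one_{\{y<\lambda+r_0\}}+b\sum_{j\in\Z}w(\cdot-p_j).
\]
The curl of the first term is $e_0$ times the length measure on the line $\{y=\lambda+r_0\}$. The tops of the wedges tile this line and $b/\lambda=e_0$, so $\curl v=b\sum_{j\in\Z}\delta_{p_j}$. Let $H$ have first row $v*J_{r_0}$ and second row zero. Then $H$ is smooth and $\curl H=\sigma*J_{r_0}$ in $\Omega_h$. The boundary condition holds because $v=(e_0,0)$ on $\{y<r_0\}$. Thus $(h,H,\sigma)\in\calA$.\medskip

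{\it Step 4: The energy for $L>\lambda\Lambda$.} At height $y$ the wedge has width $y$, and $|w|\le2/y$. Splitting $w$ at height $r_0$ and applying Young's convolution inequality, we get
\[
 \|w*J_{r_0}\|_{L^2}\le\|w\one_{\{y<r_0\}}\|_{L^1}\|J_{r_0}\|_{L^2}+\|w\one_{\{y>r_0\}}\|_{L^2}\le2\|J_1\|_{L^2}+2\Big(\log\frac\lambda{r_0}\Big)^{1/2}\le C\Lambda^{1/2}.
\]
The function $(w*J_{r_0})(\cdot-p_j)$ is supported in the strip $\{|x-(j-\frac12)\lambda|<\lambda\}$. No point lies in more than two of these strips, and only $k+2$ of them meet $\Omega_h$. The first term of $v$ contributes at most $e_0\one_{\{y<2\lambda\}}$ to $|H|$. Therefore
\[
 \int_{\Omega_h}|H|^2\dd z+kb^2\le C\big(e_0^2k\lambda^2+(k+2)b^2\Lambda\big)\le Ckb^2\Lambda\le Ce_0b\Lambda L=Cf(L).
\]
In both cases the assertion follows from \eqref{eq:W}.
\end{proof}

\begin{Cor}\label{cor:ub}
We have $\inf_\calA\calF\le Cs$.
\end{Cor}
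\begin{proof}
Choose $L=\min\{1,\sqrt d,L_*\}$. By \eqref{eq:balance}, $f(L)\le m$ and $\gamma d/L=\max\{\gamma d,\gamma\sqrt d,m\}\le s$.
\end{proof}

\section{Lower Bound}
\subsection{Preliminaries}
We begin with the only geometric fact that is needed.

\begin{Lemma}\label{lem:square}
Let $h$ be an admissible profile and $\ell=d/(2S)$. Then $(x_0,x_0+\ell)\times(0,\ell)\subseteq\Omega_h$ for some $x_0$.
\end{Lemma}
\begin{proof}
Extend $h$ by zero to $\R$. If the claim fails, every interval $[x,x+\ell]$ contains a point where $h\le\ell$, so that $h(x)\le\ell+\int_x^{x+\ell}|h'|$. Integration over $x\in(0,1)$ gives $d\le\ell\int_0^1(1+|h'|)\dd x\le\sqrt2\,\ell S<d$, which is absurd.
\end{proof}

The rest of this subsection concerns one square, in units where $b=e_0=1$. Thus $r_0\le\frac14$ and $\Lambda=1+\log(1/r_0)$. Let
\[
 Q=(0,\ell)^2,\qquad \widehat Q=(0,\ell)\times(-\ell,\ell),\qquad \mu=\sum_{i=1}^kJ_{r_0}(\cdot-p_i),\quad\text{where }B_{r_0}(p_i)\subseteq\{y>0\}.
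\]
Let $H\in L^2(Q;\R^{2\times2})$ satisfy $\curl H=(\mu,0)$ in $Q$ and $(H_{11},H_{21})=(1,0)$ on the bottom side, and put
\[
 E=\int_Q|\Hsym|^2\dd z,\qquad N=\int_Q\mu\dd z .
\]
The constraints on $H$ enter only through the next inequality.

\begin{Lemma}\label{lem:dual}
If $\Phi\in C^{1,1}(\R^2)$ has compact support in $\widehat Q$, then
\[
 \left|\int_Q\mu\,\partial_y\Phi\dd z-\int_0^\ell\partial_y\Phi(x,0)\dd x\right|\le E^{1/2}\|\nabla^2\Phi\|_{L^2(\R^2)} .
\]
\end{Lemma}
\begin{proof}
Apply \eqref{eq:green} to the first row of $H$ with $\zeta=\partial_y\Phi$ and to the second row with $\zeta=\partial_x\Phi$, and subtract:
\[
 \int_Q\big(H_{11}\partial_{yy}\Phi-(H_{12}+H_{21})\partial_{xy}\Phi+H_{22}\partial_{xx}\Phi\big)\dd z=\int_Q\mu\,\partial_y\Phi\dd z-\int_0^\ell\partial_y\Phi(x,0)\dd x .
\]
The integrand on the left is at most $|\Hsym||\nabla^2\Phi|$ in absolute value. Use the Cauchy--Schwarz inequality.
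\end{proof}

We now introduce the test function for one dislocation. Let $\tau(r)=1+\log_+(1/r)$ for $r>0$. This function is nonincreasing, $\tau(r_0)=\Lambda$, and $\tau(r)\le2\tau(2r)$.

\begin{Lemma}\label{lem:phi}
The function
\[
 \phi(z)=y\,\log_+^2\frac1{|z|+r_0}
\]
belongs to $C^{1,1}(\R^2)$ and has compact support in $B_1(0)$. For all $z,p,q\in\R^2$,
\begin{gather}
 \tfrac12\tau(|z|+r_0)^2-5\le\partial_y\phi(z)\le\tau(|z|+r_0)^2,\label{eq:phiy}\\
 \int_{\R^2}|\nabla^2\phi(z'-p)|\,|\nabla^2\phi(z'-q)|\dd z'\le C\Lambda\,\tau(|p-q|+2r_0)^2 .\label{eq:pair}
\end{gather}
\end{Lemma}
\begin{proof}
Write $r=|z|$, $\rho=r+r_0$, $t=\log_+(1/\rho)$ and $F(r)=t^2$. Then $F'=-2t/\rho$ is Lipschitz on $[0,\infty)$, and $F''=2(1+t)\rho^{-2}\one_{\{\rho<1\}}$. Since $z\mapsto yz/|z|$ is Lipschitz, so is $\nabla\phi=(0,F)+F'\,yz/|z|$, and
\begin{equation}\label{eq:hess}
 |\nabla^2\phi(z)|\le C\big(|F'|+r|F''|\big)\le C\,\frac{\tau(\rho)}\rho\,\one_{\{r<1\}}\qquad\text{for almost every }z.
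\end{equation}
The derivative $\partial_y\phi=t^2-2ty^2/(r\rho)$ lies between $t^2-2t$ and $t^2$. With $\tau=\tau(\rho)=1+t$ we have $t^2-2t=\frac12\tau^2-5+\frac12(\tau-4)^2$, and \eqref{eq:phiy} follows.

For \eqref{eq:pair}, it suffices by symmetry to integrate over the set where $|z'-p|\le|z'-q|$. There we have $|z'-q|+r_0\ge\max\{|z'-p|,a\}$ with $a=\frac12|p-q|+r_0$. By \eqref{eq:hess}, in polar coordinates around $p$, this part of the integral is at most
\[
 C\int_0^1\frac\Lambda r\cdot\frac{\tau(a)}{\max\{r,a\}}\,r\dd r\le C\Lambda\,\tau(a)^2\le4C\Lambda\,\tau(2a)^2 .\qedhere
\]
\end{proof}

The following bound on the self-energy takes the place of \cite[Lemma 3.7]{AGZ}, which is proved there by the ball construction.

\begin{Lemma}\label{lem:log}
Suppose that $N\le\Lambda^2/240$, and let $I$ be a set of $n\ge1$ indices such that $B_1(p_i)\subseteq\widehat Q$ for all $i\in I$. Then $E\ge c\,n\Lambda$.
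\end{Lemma}
\begin{proof}
For $i\in I$ the core $B_{r_0}(p_i)$ lies in $Q$; in particular $N\ge1$. Set
\[
 \Phi=\sum_{i\in I}\phi(\cdot-p_i),\qquad G=\sum_{i,j\in I}\tau(|p_i-p_j|+2r_0)^2 .
\]
The diagonal terms show that $G\ge n\Lambda^2/4$, and \eqref{eq:pair} gives $\|\nabla^2\Phi\|_{L^2}^2\le C\Lambda G$. On $B_{r_0}(p_j)$ we have $|z-p_i|+r_0\le|p_i-p_j|+2r_0$. Since $\mu\ge\sum_{j\in I}J_{r_0}(\cdot-p_j)\ge0$, the lower bound in \eqref{eq:phiy} yields
\[
 \int_Q\mu\,\partial_y\Phi\dd z\ge\frac12\sum_{i\in I}\int_Q\mu(z)\,\tau(|z-p_i|+r_0)^2\dd z-5nN\ge\frac G2-5nN .
\]
The upper bound in \eqref{eq:phiy}, together with the support of $\phi$, yields
\[
 \int_0^\ell\partial_y\Phi(x,0)\dd x\le n\int_{-1}^1\tau(|x|)^2\dd x=10n\le10nN .
\]
By assumption, $15nN\le n\Lambda^2/16\le G/4$. Lemma \ref{lem:dual} therefore gives $G/4\le C(E\Lambda G)^{1/2}$. Hence $E\ge cG/\Lambda\ge c\,n\Lambda/4$.
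\end{proof}

Consequently, dislocations do not lower the order of the energy on squares of side at most $\Lambda$.

\begin{Lemma}\label{lem:local}
There is a universal constant $\delta\in(0,1)$ such that $E+N\ge\delta\ell^2$ whenever $\ell\le\Lambda$.
\end{Lemma}
\begin{proof}
Suppose that $E+N<\delta\ell^2$. Fix $\chi\in C_c^\infty((\frac14,\frac34)\times(-\frac12,\frac12))$ with $\int_\R\chi(x,0)\dd x=1$, and let $\Phi(z)=y\chi(z/\ell)$. Then $\int_0^\ell\partial_y\Phi(x,0)\dd x=\ell$, while $\|\partial_y\Phi\|_{L^\infty}$ and $\|\nabla^2\Phi\|_{L^2}$ do not depend on $\ell$. By Lemma \ref{lem:dual} there is a universal $C_0$ with
\[
 \ell\le C_0\Big(E^{1/2}+\int_{Q'}\mu\dd z\Big),\qquad Q'=\big(\tfrac\ell4,\tfrac{3\ell}4\big)\times\big(0,\tfrac\ell2\big).
\]
If $\delta\le1/(4C_0^2)$, it follows that
\[
 \frac\ell{2C_0}\le\int_{Q'}\mu\dd z\le N<\delta\ell^2 .
\]
In particular $\ell>8$, provided that $\delta\le1/(16C_0)$. Let $I$ be the set of those $i$ for which $B_{r_0}(p_i)$ meets $Q'$. It has $n\ge\int_{Q'}\mu\dd z\ge\ell/(2C_0)$ elements. For $i\in I$, every point of $B_1(p_i)$ has distance less than $2<\ell/4$ from $Q'$, so $B_1(p_i)\subseteq\widehat Q$. If $\delta\le1/240$, then also $N\le\Lambda^2/240$. Lemma \ref{lem:log}, whose constant $c$ is universal, now gives
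\[
 E\ge c\,n\Lambda\ge\frac c{2C_0}\,\ell^2 .
\]
For $\delta\le c/(2C_0)$ this is a contradiction.
\end{proof}

\subsection{Proof of the lower bound in Theorem \ref{thm:main}}
We return to the original units.

\begin{prop}\label{prop:lb}
Every $(h,H,\sigma)\in\calA$ satisfies $\calF(h,H,\sigma)\ge c\,s$.
\end{prop}
\begin{proof}
{\it Step 1: Small squares.} Let $Q=(x_0,x_0+l)\times(0,l)\subseteq\Omega_h$ with $l\le\lambda\Lambda$. The rescaled field $z\mapsto e_0^{-1}H((x_0,0)+\lambda z)$ is in the setting of Lemma \ref{lem:local}, with side $l/\lambda$, core radius $r_0/\lambda$ and the same $\Lambda$. For this field, $E=b^{-2}\int_Q|\Hsym|^2\dd z$ and $N=\int_Q\mu\dd z$. Thus
\begin{equation}\label{eq:small}
 \int_Q\big(|\Hsym|^2+b^2\mu\big)\dd z\ge\delta b^2\,\frac{l^2}{\lambda^2}=\delta e_0^2l^2 .
\end{equation}

{\it Step 2: The inscribed square.} Let $\ell=d/(2S)$ and $l=\min\{\ell,\lambda\Lambda\}$. The square from Lemma \ref{lem:square} contains $\lfloor\ell/l\rfloor\ge\ell/(2l)$ disjoint squares of side $l$ that stand on the substrate. Summing \eqref{eq:small} over them and using \eqref{eq:W}, we find
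\[
 \calF(h,H,\sigma)\ge\gamma S+\frac{c_1\delta}2\,e_0^2\,\ell\,l=\frac{\gamma d}{2\ell}+\frac{c_1\delta}2f(\ell).
\]

{\it Step 3: Conclusion.} By \eqref{eq:balance}, we have $\gamma d/\ell\ge m$ if $\ell\le L_*$, and $f(\ell)\ge m$ if $\ell\ge L_*$. So $\calF(h,H,\sigma)\ge\frac12c_1\delta m$. By \eqref{eq:surface}, also $\calF(h,H,\sigma)\ge\frac12\gamma(1+d)$. Averaging the two bounds gives $\calF(h,H,\sigma)\ge\frac14c_1\delta s$.
\end{proof}

\end{document}
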